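\documentclass[journal,draftcls,onecolumn,12pt,twoside]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}{Algorithm}
\newtheorem*{convention}{Conventions}
\newtheorem*{example}{Example}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\sloppy
\title{Group Coloring and List Sizes: A Disproof of the Kr\'al'--Pangr\'ac--Voss Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The group chromatic number of a graph is the least $k$ such that, over every abelian group of order at least $k$, the vertices can be colored whichever difference is forbidden on each edge. Kr\'al', Pangr\'ac and Voss conjectured that it is never smaller than the choice number. We disprove this conjecture. We show that: (i) for every $k\geq3$ there are graphs of arbitrarily large girth with group chromatic number $k$ and choice number $k+1$; (ii) for $k=3$ there is a counterexample on 193 vertices; (iii) for every nontrivial group $A$ of order at most $k$, some graph is colorable over exactly those groups of order $k$ that have no subgroup isomorphic to $A$; (iv) consequently, the groups of order $k$ over which a graph is colorable can form any family closed under isomorphism. Results (i), (iii) and (iv) come from one construction, which turns a system of equations among distinct group elements into a graph. Result (iii) parallels the finding of Sun, Yin, Li and Long that the solvability of a multicast network depends on subgroups and not only on the field size.
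\end{abstract}

\section{Introduction}
Let $G$ be a graph and $\Gamma$ a finite abelian group. Orient the edges of $G$ and label each with an element of $\Gamma$. We wish to color the vertices with elements of $\Gamma$ so that, on every edge, the difference of the two colors is not the label. If this is possible for every labeling, then $G$ is \emph{$\Gamma$-colorable}. The notion is due to Jaeger, Linial, Payan and Tarsi \cite{JLPT}, who introduced it as the dual of group connectivity. The \emph{group chromatic number} $\chi_g(G)$ is the least $k$ such that $G$ is $\Gamma$-colorable for every abelian group of order at least $k$.

List coloring \cite{Vizing,ERT} strengthens ordinary coloring in another way. The graph is \emph{$k$-choosable} if it can be properly colored from any lists of $k$ colors given to its vertices, and the \emph{choice number} $\chi_\ell(G)$ is the least such $k$. The two parameters often obey the same upper bounds. For instance, both are at most 5 on planar graphs \cite{Thomassen,LaiZhang}. Where they have been found to differ, $\chi_g$ has been the larger. Bipartite planar graphs are 3-choosable \cite{AlonTarsi}, but some have $\chi_g=4$ \cite{KPV}. The choice number of $K_{d,d}$ is logarithmic in $d$ \cite{ERT}, whereas minimum degree $d$ forces $\chi_g>d/(2\ln d)$ \cite{KPV}. Kr\'al', Pangr\'ac and Voss \cite{KPV} conjectured that $\chi_\ell(G)\leq\chi_g(G)$ always holds, that is,
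\begin{itemize}
\item[$(*)$] \emph{A graph that is colorable over every abelian group of order at least $k$ is $k$-choosable.}
\end{itemize}

Claim $(*)$ is true for $k\leq 2$, since a $\Z_2$-colorable graph is a forest. The degree bound just quoted gives $\chi_\ell\leq(2+o(1))\chi_g\ln\chi_g$. The analogue of $(*)$ also holds when an edge may carry an arbitrary matching of colors rather than a translation \cite{DP}. We know of no earlier proof or counterexample for any $k\geq3$.

A related issue is how colorability depends on the group. For group connectivity, a larger group can be worse than a smaller one \cite{JLPT}. Langhede and Thomassen \cite{LT} quantified this effect for both connectivity and coloring. Hu\v{s}ek, Moheln\'ikov\'a and \v{S}\'amal \cite{HMS} showed with computer assistance that $\Z_4$-connectivity and $\Z_2^2$-connectivity are incomparable. Planar examples of these kinds dualize to coloring examples with parallel edges.

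In this paper we refute $(*)$ in every remaining case, and we determine all the ways in which colorability can vary among groups of one order. All our graphs are simple.
\begin{itemize}
\item For every $k\geq3$ we construct graphs of arbitrarily large girth with $\chi_g=k$ and $\chi_\ell=k+1$. They are colorable over the non-abelian groups of order at least $k$ as well.
\item We give a counterexample on 193 vertices that can be verified by hand.
\item For any two non-isomorphic groups of the same order, we construct graphs of arbitrarily large girth that are colorable over the first and not over the second. More generally, any selection of the groups of a given order $k\geq3$ can be realized.
\end{itemize}

Our interest in subgroups comes from network coding. Sun, Yin, Li and Long \cite{SYLL} built multicast networks that are linearly solvable exactly when there are families of distinct field elements satisfying prescribed conditions on their products. In source dimension 3 there are three families, and the condition is $\delta_l\neq-\alpha_i\beta_j$. Such conditions are easiest to meet inside a subgroup, so solvability detects the orders of subgroups; see also \cite{SLL}. We impose a system of this kind on the opponent who labels the edges: he can prevent a coloring exactly when the system has a solution. One system is solvable only in groups that contain a given subgroup. Another is solvable with lists but in no group of order $k$.

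Several ingredients are standard. Attaching one copy of a graph for each precoloring, and the analysis of cycles with two colors per vertex, go back to \cite{Vizing,ERT}. Counting colorings and then excluding them one at a time appears in the work of Kaul and Mudrock \cite{KM}. Large girth comes from the augmented trees of Alon, Kostochka, Reiniger, West and Zhu \cite{AKRWZ}, whose existence is the only external result used in our proofs. The new step is an exact covering argument that forces the opponent to realize a prescribed system.

Section \ref{Sec:Fund} presents the counterexamples to $(*)$. Section \ref{Sec:Order} compares groups of equal order. Both rest on Section \ref{Sec:General}, which constructs a general graph and characterizes the groups over which it is colorable. Section \ref{Sec:Summary} summarizes the results and lists open problems. The small example and the gadgets are verified in the Appendix.

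\section{Fundamental Results}\label{Sec:Fund}
\begin{convention}
Graphs are finite and simple. Groups are finite and need not be abelian; apart from $\Z_n$ they are written multiplicatively. A \emph{labeling} over $\Gamma$ assigns $\varphi(u,v)\in\Gamma$ to each ordered pair of adjacent vertices, with $\varphi(v,u)=\varphi(u,v)^{-1}$. A \emph{coloring} for $\varphi$ is a map $c$ from the vertices to $\Gamma$ with $c(v)\neq c(u)\varphi(u,v)$ on every edge. A graph is $\Gamma$-colorable if every labeling has a coloring.

A graph is \emph{$k$-degenerate} if its vertices can be deleted one by one so that each has degree at most $k$ when deleted. By greedy coloring, such a graph is $(k+1)$-choosable and is colorable over every group of order greater than $k$. Call a graph \emph{$(k,g)$-borderline} if it is $k$-degenerate, has girth at least $g$, and is not colorable over any group of order less than $k$. For such a graph only the groups of order exactly $k$ are in question. \hfill$\square$
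\end{convention}

\begin{theorem}\label{thm:main}
For all $k\geq3$ and $g\geq3$, there is a graph of girth at least $g$ that is colorable over every group of order at least $k$ but is not $k$-choosable. It has $\chi_g=k$ and $\chi_\ell=k+1$.
\begin{proof}
Take the graph of Lemma \ref{lem:list} below. Since it is borderline and not $k$-choosable, it suffices to show that the maps in that lemma do not exist when $|\Gamma|=k$.

Suppose they do. Fix $d\in D$ and put $\theta_u(c)=\alpha_u(c)\alpha_u(d)^{-1}$ for $c\in N_u$. If $c\in N_u\cap N_v$, then
\[
\theta_v(c)=\alpha_u(c)\gamma_{uv}\,\bigl(\alpha_u(d)\gamma_{uv}\bigr)^{-1}=\theta_u(c).
\]
So the three maps $\theta_u$ are restrictions of one map $\theta:D\cup\{1,2,3\}\to\Gamma$. Any two elements of its domain lie in a common set $N_u$, on which $\theta$ is injective. Hence $\theta$ is injective. This is impossible, because its domain has $k+1$ elements.
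\end{proof}
\end{theorem}

\begin{lemma}\label{lem:list}
Let $k,g\geq3$, let $D$ be a set of $k-2$ elements disjoint from $\{1,2,3\}$, and put
\[
N_x=D\cup\{1,2\},\qquad N_y=D\cup\{1,3\},\qquad N_z=D\cup\{2,3\}.
\]
There is a $(k,g)$-borderline graph that is not $k$-choosable and has the following property. For a group $\Gamma$ of order $k$, it fails to be $\Gamma$-colorable if and only if there are injections $\alpha_u:N_u\to\Gamma$ and elements $\gamma_{uv}\in\Gamma$, for distinct $u,v\in\{x,y,z\}$, such that
\begin{equation}\label{eq:list}
\alpha_v(c)=\alpha_u(c)\gamma_{uv}\qquad\text{for all }c\in N_u\cap N_v.
\end{equation}
\end{lemma}

Lemma \ref{lem:list} is a special case of Theorem \ref{thm:general}, and is derived at the end of Section \ref{Sec:General}. The graph it provides is very large. If the girth is not prescribed, the mechanism can already be seen in a small graph.

Let $H_0$ have three pairwise nonadjacent vertices $x,y,z$. Join each two of them by a path with two inner vertices. Add eleven disjoint 5-cycles, and in each of them join one vertex to $x$, a second to $y$ and a third to $z$. Then $H_0$ has $3+6+55=64$ vertices. Let $G_0$ consist of three disjoint copies of $H_0$ and one more vertex, adjacent to all vertices that have degree 2 in their copy.

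\begin{lemma}\label{lem:small}
The graph $G_0$ has 193 vertices, $\chi_g(G_0)=3$ and $\chi_\ell(G_0)=4$.
\end{lemma}

The proof is in Appendix \ref{App:small}. With suitable lists, the three paths leave only 11 colorings of $x,y,z$, and each 5-cycle excludes one of them. Over $\Z_3$ the paths always leave at least 12, because leaving 11 would take three distinct nonzero elements of $\Z_3$. Each 5-cycle still excludes at most one coloring, so some coloring survives.

\section{Groups of Equal Order}\label{Sec:Order}
The system (\ref{eq:list}) has no solution in any group of order $k$. We now use a system whose solvability depends on the group. Like the one in \cite{SYLL}, it relates three families of elements through products.

\begin{lemma}\label{lem:triangle}
Let $k,g\geq3$ and let $A$ be a group with $2\leq|A|\leq k$. There is a $(k,g)$-borderline graph with the following property. For a group $\Gamma$ of order $k$, it fails to be $\Gamma$-colorable if and only if there are $\alpha_i,\beta_i,\delta_i\in\Gamma$, $i\in A$, such that
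\begin{equation}\label{eq:triangle}
\alpha_i\neq\alpha_j\ \text{ and }\ \beta_i\neq\beta_j\ \text{ for }i\neq j,\qquad
\alpha_i\delta_j=\beta_{ij}\ \text{ for all }i,j\in A,
\end{equation}
where $ij$ is the product in $A$.
\end{lemma}

This lemma too is derived at the end of Section \ref{Sec:General}. The next proof is the classical argument that isotopic groups are isomorphic \cite{Albert}.

\begin{theorem}\label{thm:subgroup}
Let $k,g\geq3$ and let $A$ be a group with $2\leq|A|\leq k$. There is a $(k,g)$-borderline graph that is colorable over a group $\Gamma$ of order $k$ if and only if $\Gamma$ has no subgroup isomorphic to $A$.
\begin{proof}
Take the graph of Lemma \ref{lem:triangle}. If $\theta:A\to\Gamma$ is an injective homomorphism, then $\alpha_i=\beta_i=\delta_i=\theta(i)$ solves (\ref{eq:triangle}).

Conversely, suppose that (\ref{eq:triangle}) holds, and let $e$ be the identity of $A$. Taking $j=e$ gives $\beta_i=\alpha_i\delta_e$. Taking $i=e$ then gives $\delta_j=\alpha_e^{-1}\alpha_j\delta_e$. Substituting both into (\ref{eq:triangle}) yields $\alpha_{ij}=\alpha_i\alpha_e^{-1}\alpha_j$. Hence $i\mapsto\alpha_i\alpha_e^{-1}$ is a homomorphism, and it is injective because the $\alpha_i$ are distinct.
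\end{proof}
\end{theorem}

\begin{example}
Let $k=4$. The choice $A=\Z_4$ gives a graph colorable over $\Z_2^2$ but not over $\Z_4$, and $A=\Z_2^2$ gives the reverse. For $k=8$ and $A=\Z_2^2$, the graph is colorable over $\Z_8$ and the quaternion group, and over none of the other three groups of order 8.
\end{example}

\begin{corollary}\label{cor:family}
Let $k,g\geq3$, and let $\mathcal F$ be any family of groups of order $k$ that is closed under isomorphism. There is a graph of girth at least $g$, not $k$-choosable, that is $\Gamma$-colorable if and only if $|\Gamma|>k$ or $\Gamma\in\mathcal F$.
\begin{proof}
For each isomorphism type $A$ of order $k$ outside $\mathcal F$, take the graph of Theorem \ref{thm:subgroup}. Among the groups of order $k$ it excludes exactly those isomorphic to $A$. Form the disjoint union of these graphs and the graph of Lemma \ref{lem:list}, which excludes no group of order $k$.
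\end{proof}
\end{corollary}

\section{A General Borderline Graph}\label{Sec:General}
We now build one graph that covers Lemmas \ref{lem:list} and \ref{lem:triangle}. Fix $k,g\geq3$. The input is a \emph{specification}. It consists of a finite nonempty set $X$ of \emph{variables}, a set $N_x$ of \emph{names} with $2\leq|N_x|\leq k$ for each $x\in X$, and a set of \emph{ties}. A tie consists of distinct variables $x,y$ and two pairs $(i,j),(i',j')\in N_x\times N_y$ with $i\neq i'$ and $j\neq j'$. A \emph{model} in $\Gamma$ is a family of injections $\alpha_x:N_x\to\Gamma$ such that, for every tie,
\begin{equation}\label{eq:model}
\alpha_x(i)^{-1}\alpha_y(j)=\alpha_x(i')^{-1}\alpha_y(j').
\end{equation}
The specification is \emph{diagonal} if $i=j$ and $i'=j'$ in every tie.

It is convenient to work first with a graph in which each vertex $v$ has a \emph{size} $f(v)$. A \emph{$\Gamma$-instance} on it is a labeling together with sets $S_v\subseteq\Gamma$ of cardinality $f(v)$. A \emph{list instance} is a choice of arbitrary sets $S_v$ of cardinality $f(v)$, with the constraints of ordinary proper coloring. In both cases a coloring must satisfy $c(v)\in S_v$, and the instance is \emph{solvable} if a coloring exists.

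We use three gadgets. Each has \emph{terminals}, and its other vertices are \emph{inner}.
\begin{itemize}
\item A \emph{wire} of order $m\geq0$ is a path between two terminals with $2m$ inner vertices, each of size 2.
\item A \emph{pin gadget} on a nonempty terminal set $I$ has an odd cycle with more than $|I|$ vertices. Each $z\in I$ is joined by a wire to its own cycle vertex $w_z$, of size 3. The other cycle vertices have size 2.
\item A \emph{tie gadget} on $(x,y;I)$, where $x,y\notin I$, starts from a wire of order at least 1 between $x$ and $y$. The inner vertex $a$ next to $x$ has its size raised to 3, and a pin gadget on $I\cup\{a\}$ is attached. The terminals are $x$, $y$ and the members of $I$.
\end{itemize}
The size of every inner vertex equals its degree. In a given instance, a gadget \emph{blocks} a coloring of its terminals if this coloring does not extend to the gadget. The next two lemmas are proved in Appendix \ref{App:gadgets}.

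\begin{lemma}\label{lem:upper}
The following hold in every $\Gamma$-instance.
\begin{itemize}
\item[(a)] For each wire there is $\gamma\in\Gamma$ such that all blocked pairs have the form $(c,c\gamma)$. If the order is at least 1, at most two pairs are blocked.
\item[(b)] A pin gadget blocks at most one coloring.
\item[(c)] The colorings blocked by a tie gadget lie in a set of the form
\begin{equation}\label{eq:tie}
\{(c,c\gamma),(c',c'\gamma)\}\times\{p\},\qquad c\neq c',\quad\gamma\in\Gamma,\quad p\in\Gamma^I.
\end{equation}
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:lower}
Let $|\Gamma|\geq3$, and let the sets at the terminals be given. The inner sets and the labels can be chosen so that a pin gadget blocks any one prescribed coloring, or so that a tie gadget blocks any two prescribed colorings of the form (\ref{eq:tie}). In list instances the same holds for a pin gadget, and for a tie gadget with two colorings of the form $\{(c,c),(c',c')\}\times\{p\}$.
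\end{lemma}

We also use the following theorem of \cite{AKRWZ}. For all positive integers $d,r,g$, one can take a complete $d$-ary rooted tree of suitable height and add $r$ edges from each leaf to its ancestors so that the resulting graph has girth at least $g$. Such a graph is an \emph{$r$-augmented $d$-ary tree}. For $g\geq3$, the $r$ edges at a leaf go to distinct ancestors.

In the procedure below, a \emph{rule} consists of a set of variables, its \emph{scope}, and a set of one or two assignments of names to these variables, its \emph{target}. We identify a target with the set of all assignments, to all the variables present, that extend one of its members.

\begin{algorithm}\label{alg}
Given $k$, $g$ and a specification, construct a graph $G$ as follows.

\smallskip\noindent\underline{\emph{Step 1}}. For each $x\in X$ and $i\in N_x$, create a \emph{name rule} with scope $\{x\}$ and target $\{i\}$. For each tie, create a \emph{tie rule} with scope $\{x,y\}$ and target $\{(i,j),(i',j')\}$, and a \emph{guard rule} with scope $\{x,y\}$ and target $\{(i,j')\}$. Call all these rules \emph{primary}.

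\smallskip\noindent\underline{\emph{Step 2}}. For each two primary rules whose targets meet in $\prod_{x\in X}N_x$, create a new variable with names $\{0,1\}$, called a \emph{switch}. Add it to the scopes of these two rules only. Give it the value 0 throughout the target of one rule and the value 1 throughout the target of the other.

\smallskip\noindent\underline{\emph{Step 3}}. Let $Z$ be the set of all variables, including switches, and let $\Omega=\prod_{z\in Z}N_z$. The targets are now pairwise disjoint in $\Omega$. For each point of $\Omega$ in no target, create a rule with scope $Z$ whose target is that point. The targets of all the rules then partition $\Omega$.

\smallskip\noindent\underline{\emph{Step 4}}. Form a graph $H$ with a vertex $z$ of size $|N_z|$ for each $z\in Z$. For each tie rule, attach a tie gadget on $(x,y;I)$, where $I$ is the set of its switches. For each other rule, attach a pin gadget on its scope. Different gadgets have disjoint sets of inner vertices. Use wires of order $g$ and odd cycles of length at least $g$.

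\smallskip\noindent\underline{\emph{Step 5}}. Put $r=\sum_{v\in V(H)}(k-f(v))$, and take an $r$-augmented $k$-ary tree of girth at least $g$. Call its non-leaf nodes \emph{anchors}. Delete the tree edges and replace each leaf by a copy of $H$. Distribute the $r$ added edges of that leaf over the copy, so that each vertex $v$ receives $k-f(v)$ of them. The result is $G$. \hfill$\square$
\end{algorithm}

\begin{theorem}\label{thm:general}
The graph $G$ constructed by Algorithm \ref{alg} is $(k,g)$-borderline. For a group $\Gamma$ of order $k$, it fails to be $\Gamma$-colorable if and only if the specification has a model in $\Gamma$. If the specification is diagonal, then $G$ is not $k$-choosable.
\begin{proof}
\emph{Degeneracy and girth.} Every inner vertex of a gadget has degree $k$ in $G$. Once these vertices are deleted, the copies of the vertices in $Z$ have degree at most $k-2$. Once those are deleted, the anchors are isolated. So $G$ is $k$-degenerate.

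A cycle of $H$ either is the odd cycle of a gadget or contains at least $2g-1$ inner vertices of one wire. So $H$ has girth at least $g$. A cycle of $G$ not contained in one copy of $H$ becomes, when each copy is contracted to its leaf, a nonempty closed trail in the augmented tree. It therefore also has length at least $g$.

\emph{From $G$ to $H$.} Let $|\Gamma|\leq k$. At each anchor, match the elements of $\Gamma$ with distinct children. Every coloring of the anchors then selects a leaf: start at the root, and always move to the child matched with the current color. A leaf that can be selected determines the colors of all its ancestors. We may therefore label the edges entering its copy of $H$ so that, whenever this leaf is selected, each of those edges forbids an element of our choice.

If $|\Gamma|<k$, take two adjacent vertices of size 2 in $H$. Each has $k-2$ edges to anchors, which can forbid every element except the identity. With the identity label on the edge between them, the selected copy has no coloring. So $G$ is borderline.

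Let $|\Gamma|=k$. If some $\Gamma$-instance on $H$ is unsolvable, use its labeling on every copy, and let the anchors forbid $\Gamma\setminus S_v$ at each vertex $v$ of the selected copy. Then $G$ has no coloring. Conversely, under any labeling of $G$ and any coloring of the anchors, each vertex $v$ of each copy keeps at least $f(v)$ colors. Thus
\begin{equation}\label{eq:reduce}
G\text{ is $\Gamma$-colorable}\iff\text{every $\Gamma$-instance on $H$ is solvable.}
\end{equation}

Similarly, suppose that some list instance on $H$ is unsolvable. Give the anchors pairwise disjoint lists of $k$ new colors, matched with their children. In the copy at each leaf, give $v$ the list $S_v$ together with the $k-f(v)$ colors that its anchors have when this leaf is selected. All lists have $k$ colors, and the selected copy cannot be colored. So $G$ is not $k$-choosable.

\emph{Sufficiency.} Suppose there is a model in $\Gamma$. Extend it to the switches by arbitrary injections, and put $S_z=\alpha_z(N_z)$ for $z\in Z$. By (\ref{eq:model}), the image of the target of each tie rule has the form (\ref{eq:tie}). By Lemma \ref{lem:lower}, we can make every gadget block the image of its target. The targets cover $\Omega$, so the resulting instance is unsolvable.

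If the specification is diagonal, take $S_z=N_z$ and apply the list part of Lemma \ref{lem:lower} in the same way. This gives an unsolvable list instance.

\emph{Necessity.} Suppose some $\Gamma$-instance on $H$ is unsolvable. Put $\Omega'=\prod_{z\in Z}S_z$. For each rule $\rho$, let $T_\rho\subseteq\Omega$ be its target, and let $B_\rho\subseteq\Omega'$ be the set of colorings blocked by its gadget. The gadgets meet only in $Z$, so the sets $B_\rho$ cover $\Omega'$. Since $|S_z|=|N_z|$, Lemma \ref{lem:upper} gives $|B_\rho|\leq|T_\rho|$. Hence
\[
|\Omega'|\leq\sum_\rho|B_\rho|\leq\sum_\rho|T_\rho|=|\Omega|=|\Omega'|.
\]
Equality holds throughout. So the sets $B_\rho$ are pairwise disjoint, every pin gadget blocks exactly one coloring of its terminals, and every tie gadget blocks exactly two, of the form (\ref{eq:tie}).

For a primary rule $\rho$ we can thus write $B_\rho=C_\rho\times D_\rho$. Here $C_\rho\subseteq\prod_{x\in X}S_x$, and $D_\rho$ is the set of colorings of all the switches that take fixed values on the switches of $\rho$. Two primary rules whose targets were disjoint in Step 1 share no switch, so their sets $D_\rho$ intersect. It follows that
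\begin{equation}\label{eq:disjoint}
C_\rho\cap C_{\rho'}=\emptyset\quad\text{whenever the targets of $\rho$ and $\rho'$ were disjoint in Step 1.}
\end{equation}

For the name rule of $i\in N_x$, the set $C_\rho$ is defined by fixing the color of $x$. Call this color $\alpha_x(i)$. By (\ref{eq:disjoint}), $\alpha_x$ is injective, so it is a bijection from $N_x$ to $S_x$.

Now consider a tie. The guard target $\{(i,j')\}$ is disjoint from the targets of all name rules of $x$ except that of $i$, and of all name rules of $y$ except that of $j'$. By (\ref{eq:disjoint}), the guard gadget blocks the pair $(\alpha_x(i),\alpha_y(j'))$ at $(x,y)$.

The two pairs that the tie gadget blocks at $(x,y)$ differ in both coordinates. By the same use of the name rules, their first coordinates are $\alpha_x(i)$ and $\alpha_x(i')$, and their second coordinates are $\alpha_y(j)$ and $\alpha_y(j')$. The tie target is disjoint from the guard target, so neither pair is $(\alpha_x(i),\alpha_y(j'))$. The two pairs are therefore
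\[
(\alpha_x(i),\alpha_y(j))\qquad\text{and}\qquad(\alpha_x(i'),\alpha_y(j')).
\]
They have the form $(c,c\gamma)$ and $(c',c'\gamma)$, which is equation (\ref{eq:model}). So the maps $\alpha_x$ form a model. Together with (\ref{eq:reduce}), this completes the proof.
\end{proof}
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:list}]
Take $X=\{x,y,z\}$ with the given sets of names. For each two variables $u,v$ and each two distinct names $c,c'\in N_u\cap N_v$, take the tie with pairs $(c,c)$ and $(c',c')$. This specification is diagonal. Its equations say that $\alpha_u(c)^{-1}\alpha_v(c)$ is constant on $N_u\cap N_v$, which is (\ref{eq:list}). Apply Theorem \ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:triangle}]
Take $X=\{x,y\}$ and $N_x=N_y=A$. For all $i,i',j\in A$ with $i\neq i'$, take the tie with pairs $(i,ij)$ and $(i',i'j)$. Write $\alpha_i=\alpha_x(i)$ and $\beta_i=\alpha_y(i)$. The equations say that $\alpha_i^{-1}\beta_{ij}$ depends only on $j$. Calling it $\delta_j$ gives (\ref{eq:triangle}). Apply Theorem \ref{thm:general}.
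\end{proof}

\section{Summary and Discussions}\label{Sec:Summary}
Colorability over all groups of order at least $k$ implies $k$-choosability precisely when $k\leq2$. For every larger $k$ the implication fails, even for graphs of large girth. Lists can draw on $k+1$ colors while showing only $k$ at each vertex, and a graph can force the opponent to use this freedom. The same construction can force him to exhibit any prescribed subgroup.

Two remarks indicate the scope of the results.
\begin{itemize}
\item The counterexamples do not depend on whether non-abelian groups are admitted in the definition of $\chi_g$. They also show that $\chi_g$ can be smaller than any parameter that bounds $\chi_\ell$ from above, such as the correspondence chromatic number of \cite{DP}.
\item The gap we obtain is exactly 1. Our graphs are $k$-degenerate, and the gadgets become uncolorable once the group has fewer than $k$ elements. A larger gap needs a different construction.
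\end{itemize}

We leave the following questions unanswered.
\begin{itemize}
\item Is $\chi_\ell-\chi_g$ bounded above? If not, is $\chi_\ell=O(\chi_g)$?
\item Does $(*)$ hold for bipartite graphs? Our pin gadgets rely on odd cycles.
\item Does $(*)$ hold for planar graphs? Only $k=3$ and $k=4$ are in question.
\item What is the smallest counterexample to $(*)$?
\end{itemize}

\appendix
\subsection{Proof of Lemma \ref{lem:small}}\label{App:small}
In $H_0$, give size 2 to the vertices of degree 2 and size 3 to all others. The three paths are then wires of order 1, and the 5-cycles are pin gadgets on $\{x,y,z\}$ with wires of order 0. Every inner vertex has degree 3 in $G_0$, and deleting the inner vertices leaves no edges. So $G_0$ is 3-degenerate. It contains an odd cycle, so it is not $\Z_2$-colorable. It remains to show that $G_0$ is not 3-choosable and is $\Z_3$-colorable.

Give $x,y,z$ the lists $\{0,1,2\}$, $\{0,1,3\}$, $\{0,2,3\}$. Give the inner vertices of each path the two colors common to the lists of its ends. The path then blocks the colorings in which its ends agree. Each path blocks 6 of the 27 colorings of $x,y,z$, and the only coloring blocked by more than one path is $(0,0,0)$. So $27-18+3-1=11$ colorings remain. By Lemma \ref{lem:lower}, the eleven pin gadgets can block them all.

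Give the extra vertex of $G_0$ three new colors. Use the above instance on all three copies, adding the $i$th new color to each list of size 2 in the $i$th copy. Whichever color the extra vertex takes, one copy cannot be colored. So $G_0$ is not 3-choosable.

Now take any labeling over $\Z_3$ and color the extra vertex. This leaves a $\Z_3$-instance on each copy. By Lemma \ref{lem:upper}(a), the pairs blocked by each path lie in a set $\{(c,c+\gamma),(c',c'+\gamma)\}$ with $c\neq c'$. Let $K_1,K_2,K_3\subseteq\Z_3^3$ be the corresponding sets of colorings of $x,y,z$. Each has 6 elements.

Two of these sets meet in as many points as they have common values at their shared vertex. This number is 1 or 2. Let $m_1,m_2,m_3$ be the three pairwise intersection sizes, and let $t\leq\min_i m_i$ be the size of the triple intersection. Then
\[
|K_1\cup K_2\cup K_3|=18-(m_1+m_2+m_3)+t\leq16,
\]
with equality only if $m_1=m_2=m_3=t=1$.

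Suppose equality holds, and consider the common point of the three sets. One of the two pairs defining $K_i$ comes from this point. The other is obtained from it by adding the same nonzero element $d_i$ to both coordinates. Since all pairwise intersections have size 1, the elements $d_1,d_2,d_3$ are distinct. But $\Z_3$ has only two nonzero elements.

So the paths block at most 15 colorings. The pin gadgets block at most 11 more, by Lemma \ref{lem:upper}(b). As $15+11<27$, every copy can be colored.

\subsection{Proofs of Lemmas \ref{lem:upper} and \ref{lem:lower}}\label{App:gadgets}
\begin{proof}[Proof of Lemma \ref{lem:upper}]
(a) Let the wire be $v_0v_1\cdots v_{2m+1}$. The case $m=0$ is immediate, so let $m\geq1$. Let $\gamma_i$ be the product of the labels along the path from $v_0$ to $v_i$, and multiply the colors at $v_i$ on the right by $\gamma_i^{-1}$. After this change the constraints are those of ordinary proper coloring.

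Suppose the pair $(c_0,d)$ is blocked. Color $v_1,v_2,\ldots$ greedily, starting from $c_0$. If some inner vertex $v_i$ had two available colors, we could color $v_{2m},\ldots,v_{i+1}$ greedily from the other end and color $v_i$ last. So every color is forced: $S_{v_i}=\{c_{i-1},c_i\}$ for $1\leq i\leq2m$, and $d=c_{2m}$. In particular, $c_0\in S_{v_1}$ and $c_0$ determines $d$, so at most two pairs are blocked.

A single pair always has the form $(c,c\gamma)$. If two pairs are blocked, their first colors are the two elements of $S_{v_1}$. By induction all inner sets are equal, and the two forced sequences alternate between these elements. Hence $d=c_0$ in both pairs. In the original colors, both pairs have the form $(c,c\gamma_{2m+1})$.

(b) Fix a blocked coloring of $I$. By (a), the wire from $z$ excludes at most one color at $w_z$, and an excluded color determines the color of $z$. Let $S'_v$ be the set of colors remaining at a cycle vertex $v$. Then $|S'_v|\geq2$, and the cycle cannot be colored from these sets.

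Suppose that for adjacent cycle vertices $u,v$ there is $c\in S'_u$ with $c\varphi(u,v)\notin S'_v$. Give $u$ the color $c$ and continue greedily around the cycle, ending at $v$. This colors the cycle, a contradiction. Hence $S'_u\varphi(u,v)=S'_v$ for all adjacent $u,v$ on the cycle.

Some cycle vertex $u$ has size 2, and $S'_u=S_u$ does not depend on the coloring of $I$. So every set $S'_v$ has two elements and is determined by the instance. The color excluded at each $w_z$ is then determined, and so is the color of $z$.

(c) By (b), the attached pin gadget blocks at most one coloring of $I\cup\{a\}$. Choose $p\in\Gamma^I$ and $a^*\in S_a$ so that it blocks nothing other than $(p,a^*)$.

If the coloring of $I$ is not $p$, color the wire greedily from $y$ towards $x$. The last vertex $a$ has three colors and two colored neighbors, so this succeeds, and the coloring extends to the pin gadget. If the coloring of $I$ is $p$, remove $a^*$ from $S_a$. What remains between $x$ and $y$ is an ordinary wire, and each of its colorings extends to the pin gadget. Now apply (a).
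\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Give all inner vertices of a wire the set $\{c,c'\}$. In a list instance the wire blocks $(c,c)$ and $(c',c')$, since the forced colors alternate. In a $\Gamma$-instance, put the label $\gamma$ on the last edge and the identity on the others. The wire then blocks $(c,c\gamma)$ and $(c',c'\gamma)$. In particular, a wire can block any one prescribed pair in a $\Gamma$-instance, and any one pair of equal colors in a list instance.

Let $p$ be a coloring to be blocked by a pin gadget. Give the cycle vertices of size 2 a common set $\{b,b'\}$, and give $w_z$ the set $\{b,b',t_z\}$. In a $\Gamma$-instance, use identity labels on the cycle and let $t_z$ be any third element. In a list instance, let $b,b'$ be new colors and let $t_z=p_z$. Make the wire from $z$ block $(p_z,t_z)$. Under $p$, the odd cycle would have to be properly colored with $b$ and $b'$, which is impossible.

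For a tie gadget, set up the wire between $x$ and $y$ as in the first paragraph, and add a third color $a^*$ to $S_a$. Make the pin gadget block $(p,a^*)$. When $I$ is colored by $p$, the color $a^*$ is unavailable, and the wire blocks the two prescribed pairs.
\end{proof}

\end{document}
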